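\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{A Short Proof of the Keller--Perles Theorem on Blockers for
Simple Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller and Perles determined the smallest sets of edges that meet every
non-crossing perfect matching on $2m$ points in convex position. We give a
short, self-contained proof of both directions of their theorem. One
direction follows from a single inequality between edges of consecutive
directions. The other follows from the fact that a non-decreasing map of a
finite chain into itself has a fixed point.
\end{abstract}

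\section{Introduction}

Let $m\ge2$, and let $P$ be a convex polygon with vertices $0,1,\ldots,2m-1$
in cyclic order. The sides of $P$, called \emph{boundary edges}, and its
diagonals form the complete convex geometric graph $CK(2m)$.

\begin{definition}
A simple perfect matching (SPM) is a perfect matching of $CK(2m)$ in which no
two edges cross. A blocking set is a set of edges that shares an edge with
each SPM. A blocker is a blocking set with $m$ edges.
\end{definition}

No blocking set has fewer than $m$ edges (see Section~\ref{sec:parallel}).
The complements of the blockers are therefore the extremal graphs in the
Tur\'an problem for SPMs. Keller and Perles~\cite{KP12} found all the
blockers, and they are trees of the following kind.

\begin{definition}
A caterpillar is a tree that can be built by attaching leaves to a path. Any
of its longest paths is called a spine. It is simple if no two of its edges
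cross.
\end{definition}

\begin{theorem}[Keller and Perles]\label{thm:main}
A set of edges of $CK(2m)$ is a blocker if and only if, after a cyclic shift
of the labels, it has the form
\begin{equation}\label{eq:form}
\{[i-1,i]:1\le i\le t\}\ \cup\
\{[i-1-\epsilon_i,\,i+\epsilon_i]:t<i\le m\},
\end{equation}
where $2\le t\le m$ and the $\epsilon_i$ are integers with
$1\le\epsilon_{t+1}<\cdots<\epsilon_m\le m-2$. Such a set is a simple
caterpillar, and the boundary path $\langle0,1,\ldots,t\rangle$ is a spine
of it.
\end{theorem}

In~\cite{KP12}, the ``only if'' direction is proved by confining the boundary
edges of a blocker to half of the boundary, showing that they are consecutive
by an induction with four cases, and then locating the diagonals. The ``if''
direction is a double induction. The simplest earlier proof we know of is in
the same authors' paper on Hamiltonian paths~\cite{KP18}. It obtains ``only
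if'' from three constructions. A family of paths and a counting argument make
the boundary edges consecutive, a second construction attaches the diagonals
to the spine, and a third puts them in order. For ``if'' it relies
on~\cite{KP12}.

We show that the first of these constructions is enough. It gives a local
inequality, Lemma~\ref{lem:main}, from which the whole structure can be read
off. We also replace the double induction by a fixed point argument that
finds the edge in which a given SPM meets~\eqref{eq:form}. Neither direction
needs induction on $m$ or a division into cases.

Several ingredients are borrowed. The parallel SPMs and
Observation~\ref{obs:inside} come from~\cite{KP12}. The matchings of
Section~\ref{sec:thin} are special, possibly degenerate, cases of the
triangular SPMs of~\cite{KP12}, and are contained in the paths $P_i$
of~\cite[Proposition~3.1]{KP18}. The fixed point principle, which we prove
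where it is used, is the simplest case of the Knaster--Tarski
theorem~\cite{Tarski}. In a similar spirit, de Castro~\cite{dC} uses a
monotone iteration to verify a family of blockers for non-nested matchings.

The enumeration in~\cite{KP12} is an immediate consequence of the theorem.

\begin{proposition}\label{prop:count}
The graph $CK(2m)$ has exactly $m\cdot2^{m-1}$ blockers.
\end{proposition}

\section{Preliminaries}

Any integer may serve as the name of a vertex, by reduction modulo $2m$.
Equalities and inequalities always refer to the integers themselves.

\subsection{Two Observations}

\begin{observation}\label{obs:inside}
If an SPM contains $[u,v]$, where $0\le u<v\le2m-1$, then $u+v$ is odd, and
the SPM contains a boundary edge $[w,w+1]$ with $u\le w<v$.
\end{observation}

\begin{proof}
The vertices strictly between $u$ and $v$ are matched among themselves, so
their number is even. For the same reason, a matching edge $[w,w']$ with
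$u\le w<w'\le v$ and $w'-w$ minimal has $w'=w+1$.
\end{proof}

\begin{observation}\label{obs:shape}
The set~\eqref{eq:form} is a simple caterpillar with spine
$\langle0,\ldots,t\rangle$.
\end{observation}

\begin{proof}
Write $a_i=i-1-\epsilon_i$ and $b_i=i+\epsilon_i$ for $t<i\le m$. The
conditions on the $\epsilon_i$ give
\begin{equation}\label{eq:legs}
t>a_{t+1}\ge\cdots\ge a_m>0,\qquad t<b_{t+1}<\cdots<b_m<2m.
\end{equation}
So the edges $[a_i,b_i]$ do not cross, and they attach distinct new leaves to
inner vertices of the path.
\end{proof}

\subsection{Parallel SPMs}\label{sec:parallel}

For every integer $i$, the set
\[
M_i=\{[i-1-k,\,i+k]:0\le k\le m-1\}
\]
is an SPM. We call $k$ the \emph{depth} of $[i-1-k,i+k]$ in $M_i$. The
matching $M_{i+m}$ is $M_i$ listed from the opposite side of $P$, so that
depth $k$ becomes depth $m-1-k$.

The endpoints of an edge of $M_i$ add up to $2i-1$ modulo $2m$, so
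$M_1,\ldots,M_m$ are pairwise disjoint. Hence a blocking set has at least $m$
edges, and a blocker $B$ consists of exactly one edge from each of
$M_1,\ldots,M_m$. Given $B$, for every integer $i$ let $\epsilon_i$ be the
depth in $M_i$ of the unique edge of $B\cap M_i$, and put
\[
a_i=i-1-\epsilon_i,\qquad b_i=i+\epsilon_i.
\]
Then $B=\{[a_i,b_i]:1\le i\le m\}$. Since $\epsilon_{i+m}=m-1-\epsilon_i$,
the two sequences of endpoints are shifts of one another:
\begin{equation}\label{eq:shift}
a_{i+m}=b_i.
\end{equation}

\subsection{Thin Triangular SPMs}\label{sec:thin}

For integers $i$ and $0\le h\le m-1$, let $T(i,h)$ consist of
\begin{itemize}
\item the edges of depth less than $h$ in $M_i$, which match
$i-h,\ldots,i+h-1$;
\item the boundary edge $[i+h,i+h+1]$;
\item the edges of depth greater than $h$ in $M_{i+1}$, which match
$i+h+2,\ldots,i-h-1+2m$.
\end{itemize}
The three parts are non-crossing matchings of three arcs that partition the
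vertices (the first or last arc may be empty). Thus $T(i,h)$ is an SPM. For
example, when $m=6$ the parts of $T(3,2)$ are $\{[2,3],[1,4]\}$, $\{[5,6]\}$
and $\{[0,7],[11,8],[10,9]\}$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The Main Lemma}

We follow an endpoint of the edge $[a_i,b_i]$ as $i$ increases. Once it
reaches a boundary edge that is missing from $B$, it must jump beyond that
edge, and it can never come back.

\begin{lemma}\label{lem:main}
Let $B$ be a blocker, and let $x$ be an integer with $[x,x+1]\notin B$. Then
for every integer $i$,
\[
b_i\ge x\ \Longrightarrow\ b_{i+1}\ge x+2,
\qquad\qquad
a_i\ge x\ \Longrightarrow\ a_{i+1}\ge x+2.
\]
\end{lemma}

\begin{proof}
Suppose that $b_i\ge x$ and $b_{i+1}\le x+1$. With $h=x-i$, this says that
$\epsilon_{i+1}\le h\le\epsilon_i$; in particular, $0\le h\le m-1$. Then $B$
misses all three parts of the SPM $T(i,h)$, a contradiction. This proves the
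first implication, and the second follows by~\eqref{eq:shift}.
\end{proof}

\subsection{Characterization of the Blockers}

Let $B$ be a blocker. It contains a boundary edge, because it meets the SPM
$\{[0,1],[2,3],\ldots,[2m-2,2m-1]\}$. Take a maximal run of consecutive
boundary edges in $B$, and shift the labels so that it is
$\langle0,1,\ldots,t\rangle$, where $1\le t\le m$. Then
\[
[-1,0],\,[t,t+1]\notin B,\qquad
\epsilon_1=\cdots=\epsilon_t=0,\qquad
a_1=0,\qquad a_{m+1}=b_1=1.
\]
We apply Lemma~\ref{lem:main} with three choices of $x$.

\begin{enumerate}
\item Take $x=-1$. Starting from $a_1=0$, the lemma gives successively
$a_2,a_3,\ldots,a_m\ge1$. The last of these inequalities says that
$\epsilon_m\le m-2$.

\item Take $x=t$. If $a_i\ge t$ for some $i\le m$, the lemma gives
successively $a_{i+1},\ldots,a_{m+1}\ge t+2$, whereas $a_{m+1}=1$. Together
with the first step, this shows that
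\[
1\le a_i\le t-1\qquad(2\le i\le m).
\]
Hence $t\ge2$, and every edge of $B$ other than $[0,1]$ contains an inner
vertex of the run. Both boundary edges at such a vertex belong to the run,
so $[y,y+1]\notin B$ whenever $t\le y\le2m-1$.

\item Take $x=b_i$, where $t\le i<m$. The second step allows this, since
$t\le i+\epsilon_i\le2m-2$. We obtain $b_{i+1}\ge b_i+2$, that is,
$\epsilon_{i+1}>\epsilon_i$.
\end{enumerate}

Altogether
$0=\epsilon_1=\cdots=\epsilon_t<\epsilon_{t+1}<\cdots<\epsilon_m\le m-2$, so
$B$ has the form~\eqref{eq:form}. \qed

\subsection{Proof of the Inverse Direction}

Let $B$ be the set~\eqref{eq:form}, with diagonals $[a_i,b_i]$ as
in~\eqref{eq:legs}. Suppose that an SPM $M$ contains no edge of the path
$\langle0,\ldots,t\rangle$. We show that it contains one of these diagonals.

For $0\le v\le t$, let $p(v)\in\{0,\ldots,2m-1\}$ be the partner of $v$ in
$M$. By Observation~\ref{obs:inside}, we have $p(v)>t$, and
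\[
v+p(v)=2d(v)-1
\]
for an integer $d(v)$. As $M$ has no crossings,
$2m-1\ge p(0)>p(1)>\cdots>p(t)\ge t+1$. Therefore
\[
m\ge d(0)\ge d(1)\ge\cdots\ge d(t)\ge t+1.
\]
(In particular, $t<m$.) By~\eqref{eq:legs}, the map $i\mapsto a_i$ is also
non-increasing, and it sends $\{t+1,\ldots,m\}$ into $\{0,\ldots,t\}$. So
$f(v)=a_{d(v)}$ is a non-decreasing map of $\{0,\ldots,t\}$ into itself.

Let $v$ be the largest element with $f(v)\ge v$; there is one, since
$f(0)\ge0$. Then $f(f(v))\ge f(v)$, so $f(v)=v$ by maximality. For $i=d(v)$
we now have
\[
a_i=v,\qquad b_i=2i-1-a_i=p(v).
\]
Thus $[a_i,b_i]\in B\cap M$. So $B$ meets every SPM, and since it has $m$
edges, it is a blocker. With Observation~\ref{obs:shape}, this proves
Theorem~\ref{thm:main}. \qed

\subsection{The Number of Blockers}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
The boundary edges of a blocker form a single path, whose first vertex can be
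chosen in $2m$ ways. Label that vertex $0$. By Theorem~\ref{thm:main}, the
blockers starting there correspond bijectively to the subsets
$\{\epsilon_{t+1},\ldots,\epsilon_m\}$ of $\{1,\ldots,m-2\}$, where the size
of the subset determines $t$. This gives $2m\cdot2^{m-2}=m\cdot2^{m-1}$
blockers.
\end{proof}

\end{document}
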